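\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\def\cdh{\mathrm{cdh}}
\def\zar{\mathrm{zar}}
\def\red{\mathrm{red}}
\def\Sch{\operatorname{Sch}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\otl}{\otimes^{\mathrm L}_{\Lambda}\ell}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title{$K$-theory of line bundles and forms of top degree}
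\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haesemeyer and Weibel that, in
characteristic~0, the $K$-theory of an ample line bundle detects the
smoothness of its base. The proof does not assume the affine case
(Vorst's conjecture), which it recovers.
\end{abstract}

\maketitle

\section*{}

Let $k$ be a field of characteristic~0. A line bundle over a smooth
$k$-variety has the same $K$-theory as its base. The purpose of this paper
is to give a short proof of the following converse, due to Haesemeyer and
Weibel \cite[Thm.\,0.1]{HW}. The scheme $X$ need not be reduced or
equidimensional.

\begin{thm}\label{main}
Suppose that $X$ is a $d$-dimensional quasi-projective $k$-scheme, $\calL$
is an ample invertible sheaf on $X$, and $\bbL=\Spec(\Sym\calL)$.

If the pullback $K_i(X)\to K_i(\bbL)$ is an isomorphism for every $i\le n$,
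then $X$ is regular in codimension $<n$.

In particular, if it is an isomorphism for every $i\le d+1$, then $X$ is
regular.
\end{thm}

Taking $\calL$ to be trivial on an affine scheme gives Vorst's conjecture
\cite{Vorst} for $k$-algebras of finite type, first proven by Corti\~nas,
Haesemeyer and Weibel \cite{chw}.

\begin{cor}
If $R$ is a $k$-algebra of finite type and $NK_i(R)=0$ for every $i\le n$,
then $R$ is regular in codimension $<n$.
\end{cor}

The proof in \cite{HW} is a reduction to the affine case. It computes the
cyclic homology of $\bbL$, descends to a finitely generated field, proves a
coherence theorem using the Kassel--Sletsj\oe\ spectral sequences, and
applies Serre's theorems on ample sheaves. It then invokes
\cite[3.1 and 4.8]{chw}, which form the core of the proof of Vorst's
conjecture and rest on the Hodge decompositions of Hochschild, cyclic and
periodic cyclic homology. The affine argument has since been recast in terms
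of Du Bois complexes \cite{HW2}, and the bound has been improved for local
complete intersections \cite{HW2,Shen}.

We replace all of these steps by two observations. The first is that a point
of $X$ of codimension $c$ gives a closed point on the generic fiber of a
suitable map $\bbL\to\A^r$, where this fiber is affine of dimension $c$ and
{\it misses the zero section}. So one tensor product converts the hypothesis
on the pair $(\bbL,X)$ into a statement about an affine scheme: its $c$-forms
are a direct summand of the $c$-forms on a resolution. The second is that
this is impossible at a singular point $\fm$. If $x_0,\dots,x_c$ are
independent in $\fm/\fm^2$, the form
\begin{equation}\label{eta}
\eta(x_0,\dots,x_c)=\sum_{i=0}^c(-1)^i\,x_i\,
dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_c
\end{equation}
is nonzero modulo $\fm^2$ in the first module, but zero modulo $\fm^2$ in
the second.

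Like \cite{HW}, we start from the comparison of $K$-theory with cyclic
homology in \cite{chsw} and \cite[1.6]{chw}, and we use resolution of
singularities. From \cite{chw} we also take the ideas of enlarging the
ground field to make a point closed, and of detecting a singularity by
$dx_0\wedge\dots\wedge dx_c$. The one additional theorem we need is relative
Kawamata--Viehweg vanishing. It enters through the usual Koszul proof of
Skoda's theorem, for which see \cite{LT}, \cite{EL} and \cite[9.6]{Laz}.
Other results on the failure of K\"ahler forms to give all forms of top
degree at a singularity are due to Kunz and Waldi \cite{KW} and, for normal
isolated singularities, to Hennings \cite{Hen}.

Generic fibers are treated in Section \ref{sec:fiber}, and the form $\eta$
in Section \ref{sec:forms}. These are combined in Section \ref{sec:proof} to
prove the theorem, and Section \ref{sec:ex} illustrates the argument with
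two examples.

\begin{notation}
We write $\Sch/Y$ for the category of separated $Y$-schemes of finite type,
and $K$ for nonconnective $K$-theory. Complexes are viewed as spectra, with
$\pi_q=H^{-q}$ and $\pi_qE[1]=\pi_{q-1}E$; {\it $n$-connected} means that
$\pi_q=0$ for $q\le n$. For a presheaf $E$, the $cdh$-fibrant replacement is
$\bbH_\cdh(-,E)$, and $F_E$ is the homotopy fiber of $E\to\bbH_\cdh(-,E)$.
For $X\subseteq Y$, the homotopy fiber of $E(Y)\to E(X)$ is $E(Y,X)$.

Hochschild and cyclic homology are taken over $\Q$ unless another field is
named. The presheaf $HH$ is the Zariski hypercohomology of the normalized
Hochschild complex, and agrees with that complex on affine schemes \cite{WG}.

A {\it resolution} of a scheme is a disjoint union of projective
desingularizations of its reduced irreducible components.
\end{notation}

\section{$cdh$ descent and generic fibers}\label{sec:fiber}

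We need two standard facts about the $cdh$ topology. First, a presheaf of
complexes $E$ with $E(\emptyset)\simeq0$ satisfies $cdh$ descent (that is,
$F_E\simeq0$) exactly when it takes elementary Nisnevich squares and abstract
blow-up squares to homotopy cartesian squares \cite[3.4]{chsw}. Second, by
Hironaka's theorem and noetherian induction, every $T$ in $\Sch/k$ has a
$cdh$ cover consisting of resolutions of closed subschemes of $T$.

Fix $Y$ in $\Sch/k$ and a morphism $Y\to\Spec A$, where
$A=k[t_1,\dots,t_r]$. Let $\ell$ be the fraction field of $A$. For $T$ in
$\Sch/Y$, write $T_\ell=T\times_A\ell$ for the generic fiber. Its local
rings are local rings of $T$, so if $T$ is smooth over $k$ then $T_\ell$ is
regular, and hence smooth over $\ell$. Define presheaves on $\Sch/Y$ by
\[
(HH/\ell)(T)=HH(T_\ell/\ell),\qquad
\Omega^p_{/\ell}(T)=H^0(T_\ell,\Omega^p_{T_\ell/\ell}).
\]

\begin{prop}\label{basechange}
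Let $X\subseteq Y$ be a closed subscheme with $X_\ell=\emptyset$. If
$F_{HH}(Y,X)$ is $c$-connected, then so is $F_{HH/\ell}(Y)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the Hochschild complex of $A$. It is a dg algebra under the
shuffle product, with a homomorphism $\Lambda\to A\to\ell$. We regard $HH$
as a presheaf of dg $\Lambda$-modules on $\Sch/Y$, and take fibrant
replacements as such. We claim that
\begin{equation}\label{eq:bc}
HH\otl\simeq HH/\ell \qquad\text{and}\qquad F_{HH}\otl\simeq F_{HH/\ell}.
\end{equation}
If $B$ is an $A$-algebra, its localization $B_\ell$ is free over $\ell$, so
for all $q\ge1$ we have
\[
B^{\otimes q}\otimes^{\mathrm L}_{A^{\otimes q}}\ell\;\simeq\;
B_\ell^{\otimes q}\otimes^{\mathrm L}_{\ell^{\otimes q}}\ell\;\simeq\;
B_\ell^{\otimes_\ell\,q}.
\]
By the Eilenberg--Zilber theorem, the natural map $HH\otl\to HH/\ell$ is
therefore an equivalence on affine schemes. Both sides satisfy Zariski
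Mayer--Vietoris, so it is an equivalence on $\Sch/Y$.

The functor $-\otl$ preserves homotopy cartesian squares, so
$\bbH_\cdh(-,HH)\otl$ satisfies $cdh$ descent. It also preserves $cdh$-local
equivalences, because $\ell$ is built from $\Lambda$ by shifts, sums, cones
and filtered colimits. Hence $\bbH_\cdh(-,HH)\otl\simeq\bbH_\cdh(-,HH/\ell)$,
which proves \eqref{eq:bc}.

Since $X_\ell$ is empty, $HH/\ell$ vanishes on $\Sch/X$, and so
$F_{HH/\ell}(X)\simeq0$. Thus
\[
F_{HH/\ell}(Y)\simeq F_{HH/\ell}(Y,X)\simeq F_{HH}(Y,X)\otl.
\]
The right side is $c$-connected because $\pi_q\Lambda=\pi_q\ell=0$ for $q<0$.
\end{proof}

\begin{prop}\label{split}
Suppose that $Y_\ell=\Spec R$ is affine of dimension $c$, and that
$F_{HH/\ell}(Y)$ is $c$-connected. Then $\Spec R$ has a resolution $W$ for
which the pullback $\Omega^c_{R/\ell}\to H^0(W,\Omega^c_{W/\ell})$ has an
$R$-linear left inverse.
\end{prop}

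\begin{proof}
Let $\cG$ be the $cdh$ sheaf of $R$-modules on $\Sch/Y$ associated to
$\Omega^c_{/\ell}$. We first show that $\Omega^c_{R/\ell}\to\cG(Y)$ is
bijective.

The formula $e(a_0\otimes\dots\otimes a_p)=a_0\,da_1\wedge\dots\wedge da_p$
maps the Hochschild complex of the $\ell$-algebra $\cO(T_\ell)$ to
$\bigoplus_p\Omega^p_{/\ell}(T)[p]$, naturally in $T$. When $T_\ell$ is
affine, $e$ is onto on homology, by antisymmetrization. When $T_\ell$ is also
smooth, $e$ is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg
theorem. (See \cite[9.4]{WH} for both facts.) Every scheme is $cdh$-locally
smooth and affine, so $e$ is a $cdh$-local equivalence, and we have a
commutative square
\[
\begin{CD}
HH_c(R/\ell) @>{\cong}>> \pi_c\bbH_\cdh(Y,HH/\ell)\\
@V{\text{onto}}VV @VV{\cong}V\\
\Omega^c_{R/\ell} @>>>
\pi_c\bbH_\cdh\bigl(Y,\textstyle\bigoplus_p\Omega^p_{/\ell}[p]\bigr).
\end{CD}
\]
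The top map is bijective because $\pi_c$ and $\pi_{c-1}$ of $F_{HH/\ell}(Y)$
vanish. It follows that the bottom map is bijective. As it factors through
the summand $\cG(Y)$ indexed by $p=c$, we get
$\Omega^c_{R/\ell}\cong\cG(Y)$.

Next, note that $\Omega^c_{/\ell}(T)\to\cG(T)$ is zero whenever
$\dim T_\ell<c$. Indeed, $T$ is covered by resolutions of closed subschemes,
and their generic fibers are smooth of dimension $<c$, so they carry no
nonzero $c$-forms.

Let $Y'\to Y$ be a resolution; then $W=Y'_\ell$ is a resolution of
$\Spec R$. Choose a nowhere dense closed $Z\subset Y$ outside which
$Y'\to Y_\red$ is an isomorphism, and let $Z'\subset Y'$ be its preimage.
Both $Z_\ell$ and $Z'_\ell$ have dimension $<c$, and the sequence
\[
0\to\cG(Y)\to\cG(Y')\oplus\cG(Z)\to\cG(Z')
\]
is exact. A form $\alpha$ in
$H^0(W,\Omega^c_{W/\ell})=\Omega^c_{/\ell}(Y')$ vanishes in $\cG(Z')$, so
$(\alpha,0)$ comes from a unique element $\rho(\alpha)$ of
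$\cG(Y)\cong\Omega^c_{R/\ell}$. The map $\rho$ is $R$-linear. If $\alpha$ is
the pullback of $\beta\in\Omega^c_{R/\ell}$, then $\rho(\alpha)=\beta$,
because $\beta$ vanishes in $\cG(Z)$.
\end{proof}

\section{Forms of top degree}\label{sec:forms}

In this section $R$ is a $c$-dimensional algebra of finite type over a field
$\ell$ of characteristic~0, $\fm$ is a maximal ideal of height $c$, and
$\pi:W\to\Spec R$ is a resolution. Set $\omega=\Omega^c_{W/\ell}$ and
$M=H^0(W,\omega)$.

We use the following case of relative Kawamata--Viehweg vanishing
\cite[1-2-3]{KMM}. If $f:V'\to V$ is a projective birational morphism of
$\ell$-varieties, $V'$ is smooth, and $\cN$ is a globally generated
invertible sheaf on $V'$, then
\begin{equation}\label{KV}
R^if_*(\omega_{V'}\otimes\cN)=0\qquad\text{for } i>0.
\end{equation}
(Such an $\cN$ is $f$-nef and $f$-big, and by flat base change one may take
$\ell$ to be algebraically closed.)

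\begin{lem}\label{skoda}
If $x_0,\dots,x_c\in\fm$, the pullback of the form $\eta(x_0,\dots,x_c)$ of
\eqref{eta} lies in $\fm^2M$.
\end{lem}

\begin{proof}
If $c=0$ then $\eta=x_0$ and $M=R_\red$ is a product of fields, so
$\fm M=\fm^2M$. Suppose that $c\ge1$. We discard the components of $W$ of
dimension $<c$, and replace $W$ by a smooth projective birational model over
$W$ on which $\cI=\fm\cO_W$ is invertible. Neither operation changes $M$.
For $j\ge0$, put $M_j=H^0(W,\omega\otimes\cI^j)\subseteq M$.

For indeterminates $z_i$ we have
\[
\eta(z_0,\dots,z_c)=z_0^{c+1}\,d(z_1/z_0)\wedge\dots\wedge d(z_c/z_0).
\]
Hence the identity $\eta(ua_0,\dots,ua_c)=u^{c+1}\eta(a_0,\dots,a_c)$ holds
for indeterminates $u,a_i$, and so for elements of any $\ell$-algebra.
Locally on $W$ we may write $x_i=ua_i$ with $u$ a generator of $\cI$.
Therefore $\pi^*\eta\in M_{c+1}$.

It now suffices to prove Skoda's equality $M_j=\fm M_{j-1}$ for $j\ge c$,
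since it gives $M_{c+1}=\fm^2M_{c-1}\subseteq\fm^2M$. A set of $N$
generators of $\fm$ generates $\cI$, and yields an exact Koszul complex on
$W$:
\[
\cdots\to(\omega\otimes\cI^{j-2})^{\binom N2}\to
(\omega\otimes\cI^{j-1})^{N}\to\omega\otimes\cI^j\to0.
\]
The last map is onto on global sections provided that
$H^i(W,\omega\otimes\cI^{j-1-i})=0$ for all $i\ge1$. For $i\ge c$ this holds
because the fibers of $\pi$ have dimension $<c$. For $1\le i<c$ we have
$j-1-i\ge0$, so it holds by \eqref{KV}, applied to each component of $W$.
\end{proof}

\begin{prop}\label{criterion}
If $\pi^*:\Omega^c_{R/\ell}\to M$ has an $R$-linear left inverse, then
$R_\fm$ is regular.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_c\in\fm$. Applying the left inverse to Lemma \ref{skoda}
shows that $\eta\in\fm^2\Omega^c_{R/\ell}$. By the Leibniz rule,
\[
(c+1)\,dx_0\wedge\dots\wedge dx_c=d\eta\in\fm\,\Omega^{c+1}_{R/\ell}.
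\]
Since $R/\fm$ is finite and separable over $\ell$, the map $x\mapsto dx$
identifies $\fm/\fm^2$ with $\Omega^1_{R/\ell}\otimes_RR/\fm$. Thus
$x_0\wedge\dots\wedge x_c=0$ in $\bigwedge^{c+1}(\fm/\fm^2)$. As the $x_i$
were arbitrary, $\dim\fm/\fm^2\le c=\dim R_\fm$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We quote the following facts about $K$-theory on $\Sch/k$. The presheaf
$\bbH_\cdh(-,K)$ is homotopy $K$-theory $KH$ \cite{Hae}. It is
$\A^1$-invariant and satisfies Zariski descent \cite{WKH}, so it takes the
same value on a line bundle as on its base. Finally, by \cite[1.6]{chw},
which is derived from \cite{chsw}, there is a natural equivalence
\begin{equation}\label{comparison}
F_K\simeq F_{HC}[1].
\end{equation}
Write $p:\bbL\to X$ for the projection, and embed $X$ in $\bbL$ as the zero
section.

\begin{lem}\label{KtoHH}
If $p^*:K_i(X)\to K_i(\bbL)$ is an isomorphism for all $i\le n$, then
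$F_{HH}(\bbL,X)$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
Since $K_i(\bbL)=K_i(X)\oplus K_i(\bbL,X)$, the spectrum $K(\bbL,X)$ is
$n$-connected. It is equivalent to $F_K(\bbL,X)$, because
$KH(\bbL,X)\simeq0$. By \eqref{comparison}, $F_{HC}(\bbL,X)$ is
$(n-1)$-connected. The lemma now follows from the SBI triangle
$F_{HC}[1]\to F_{HH}\to F_{HC}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in X$ be a point with $c=\dim\cO_{X,x}<n$, and let $y\in\bbL$ be the
generic point of the line $p^{-1}(x)$. The map $\cO_{X,x}\to\cO_{\bbL,y}$ is
flat and local, and its closed fiber is a field. So $\cO_{\bbL,y}$ has
dimension $c$, and it suffices to show that it is regular
\cite[15.1, 23.7]{Mat}.

Because $\calL$ is ample, there is a section $s$ of some $\calL^{\otimes m}$,
$m\ge1$, whose nonvanishing locus $X_s$ is an affine neighborhood of $x$
meeting only those irreducible components of $X$ which contain $x$. View $s$
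as a function on $\bbL$. It vanishes on the zero section. Its nonvanishing
locus $\bbL_s$ is a principal open subset of $p^{-1}(X_s)$, so it is affine,
with coordinate ring $\cO(\bbL)[1/s]$. On the line $p^{-1}(x)$, the function
$s$ is a nonzero monomial of degree $m$. Hence $y\in\bbL_s$, and $s(y)$ is
transcendental over $k$. By the choice of $X_s$, every irreducible component
of $\bbL_s$ contains $y$.

Since $y$ lies in $\bbL_s$, the image of $\cO(\bbL)$ generates the field
$k(y)$. We may therefore choose $t_1=s,t_2,\dots,t_r$ in $\cO(\bbL)$ whose
values at $y$ form a transcendence basis of $k(y)$ over $k$. Apply Section
\ref{sec:fiber} to the resulting morphism $Y=\bbL\to\A^r$. As $s$ is
invertible in $\ell$, we see that $X_\ell$ is empty and that
$\bbL_\ell=(\bbL_s)_\ell$ is affine, say $\Spec R$. The point $y$ lies in
$\Spec R$ and $k(y)$ is finite over $\ell$, so $y$ is a maximal ideal $\fm$,
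with $R_\fm=\cO_{\bbL,y}$. Every irreducible component of the finite type
$\ell$-scheme $\Spec R$ contains this closed point, so
$\dim R=\dim R_\fm=c$.

By Lemma \ref{KtoHH}, $F_{HH}(\bbL,X)$ is $c$-connected, and by Proposition
\ref{basechange} so is $F_{HH/\ell}(\bbL)$. Proposition \ref{split} supplies
the left inverse required in Proposition \ref{criterion}, and we conclude
that $R_\fm=\cO_{\bbL,y}$ is regular. This proves the first assertion, and
the second is the case $n=d+1$.
\end{proof}

\section{Two examples}\label{sec:ex}

The first example shows why we work modulo $\fm^2$, and the second shows
where ampleness is needed.

\begin{ex}
On the node $R=\ell[x,y]/(xy)$, the nonzero form $\eta=x\,dy-y\,dx$ vanishes
on both branches, so $\pi^*\eta=0$. On the cusp $R=\ell[t^2,t^3]$, with
$x=t^2$ and $y=t^3$, we have $\pi^*\eta=t^4\,dt$. This is not zero, but it
does lie in $\fm^2M=t^4\ell[t]\,dt$.
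\end{ex}

\begin{ex}
In \cite[0.2]{chw} there is a nonreduced projective curve $X$ with
$K_i(X)\cong K_i(X\times\A^1)$ for all $i$. Lemma \ref{KtoHH} and Proposition
\ref{basechange} apply to the trivial bundle $X\times\A^1$ and its projection
to $\A^1$. However, the generic fiber $X\times_kk(t)$ is not affine, so
Proposition \ref{split} does not apply.
\end{ex}

\end{document}
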